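\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Conf}{Conf}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{theorem}[df]{Theorem}

\begin{document}
\title[The $K(\pi,1)$ problem for orbit configuration spaces]{The $K(\pi,1)$ problem for orbit configuration spaces and the double affine Artin groups of types $B_n$ and $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the configuration space of $n$ points on an aspherical $2$-orbifold with cone singularities is aspherical, except possibly for two or three points on a sphere with three cone points. Up to this exception, this is Roushon's asphericity conjecture for such orbifolds. The affine arrangements of types $\widetilde B_n$ and $\widetilde D_n$ are special cases. As an application we prove van der Lek's $K(\pi,1)$ conjecture for the double affine Artin groups of types $B_n$ and $D_n$.
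\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected surface without boundary and let $\Gamma$ be a properly discontinuous group of diffeomorphisms of $\Sigma$. We assume throughout that the points with non-trivial stabilizer are isolated, so the only singularities of $\Sigma/\Gamma$ are cone points. The \emph{orbit configuration space} is
$$\Y_n(\Sigma,\Gamma)=\{x\in\Sigma^n \mid \Gamma x_i\neq\Gamma x_j \text{ for } i\ne j\}.$$
If $\Gamma$ is generated by $x\mapsto -x$ and $x\mapsto x+1$, then $\Sigma=\C$, $\C\setminus\Z$ and $\C\setminus\frac12\Z$ give the complements of the complexified arrangements of types $\widetilde D_n$, $\widetilde B_n$ and $\widetilde C_n$ (see \cite{allcock}). Our starting point is a result of Callegaro, Moroni and Salvetti.

\begin{theorem}[\cite{cms}]
The complement of the complexified arrangement of type $\widetilde B_n$ is aspherical. \qed
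\end{theorem}

Paolini and Salvetti \cite{ps} extended this to all affine types, and a proof for all Artin groups has recently been announced \cite{openai}. Two further extensions lie outside the scope of these results.

The first is Roushon's conjecture \cite{r1,r2} that $\Y_n(\Sigma,\Gamma)$ is aspherical whenever $\Sigma$ is. The known cases include: 1) free actions \cite{fn}; 2) finite rotation groups of the plane \cite{brieskorn,nakamura}; 3) the affine examples above. The difficulty is that, in the presence of cone points, forgetting a point is not even a quasifibration \cite{r1}. We prove:

\begin{theorem}\label{thm:main}
Let $\Sigma$ be aspherical. If $\Sigma/\Gamma$ is a sphere with exactly three cone points, assume $n\neq2,3$. Then $\Y_n(\Sigma,\Gamma)$ is a $K(\pi,1)$ space.
\end{theorem}

The second is van der Lek's conjecture \cite{vdl} for double affine Weyl groups. Let $\mathcal E$ be an elliptic curve and $R$ a finite irreducible root system. The regular orbit space of the double affine Weyl group of type $R^{(1)}$ is a $K(\pi,1)$ if and only if the complement of the kernels of the roots in $\mathcal E\otimes Q^\vee$ is one \cite[\S1.4 and Remark 3.4]{ir}. Ion and Roller \cite{ir} have just settled types $A$ and $C$. We obtain the other two classical families.

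\begin{theorem}\label{thm:elliptic}
For every set $Z\subset\mathcal E$ of $2$-torsion points, the space
$$\{x\in\mathcal E^n\mid x_i\neq\pm x_j \text{ for } i\neq j,\ x_i\notin Z\}$$
is a $K(\pi,1)$. In particular van der Lek's conjecture holds in types $B_n^{(1)}$ and $D_n^{(1)}$, and the corresponding double affine Artin groups are torsion free.
\end{theorem}

Our method does not decide the cases excluded in Theorem \ref{thm:main}, nor the exceptional double affine types.

Both theorems follow from a statement in which the order of a cone point may depend on the moving point. Let $S$ be a compact connected surface with distinct interior points $p_1,\dots,p_k$, and let $m=(m_{ij})$ be an $n\times k$ matrix of \emph{weights} in $\{2,3,\dots,\infty\}$. Let $S_i$ be the interior of $S$ with a cone point of order $m_{ij}$ at each $p_j$, a puncture if $m_{ij}=\infty$. Write $\F(S;m)$, or $\F(S)$, for the open suborbifold of $S_1\times\dots\times S_n$ where the points $y_1,\dots,y_n$ are distinct in $S$.

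\begin{theorem}\label{thm:weights}
The orbifold $\F(S;m)$ is aspherical in each of the following cases:
\begin{itemize}
\item[(a)] $\partial S\neq\emptyset$;
\item[(b)] $S$ is closed and not a sphere, with $k\ge2$ if $S$ is a projective plane;
\item[(c)] $S$ is a sphere and $k\geq4$;
\item[(d)] $S$ is a sphere, $k=3$ and $n\geq4$.
\end{itemize}
\end{theorem}

The proof rests on two ideas. The first is to let the cone points move, which exchanges their role with that of the $y_i$. The second is to cut $S$ in two pieces and to check a flag condition on the poset of collars of each piece. This condition, and its use for $K(\pi,1)$ problems, are due to Haettel \cite{h1,h2}.

Section \ref{sec:pre} sets up these tools. In Section \ref{sec:open} we check the flag condition for a disc with one cone point and deduce (a). In Section \ref{sec:closed} we check it for a disc with several cone points, glued along its whole boundary, and finish the proofs.

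\section{Preliminary results}\label{sec:pre}

Homotopy groups of an orbifold are those of its classifying space, and asphericity is meant component by component. We use freely the Fadell--Neuwirth fibrations \cite{fn} of the ordinary configuration spaces $\Conf_n$, and standard facts on geodesic representatives of simple arcs and curves. For $J\subset\{1,\dots,n\}$ and a subsurface $A$, we write $\F_J(A)$ for the orbifold of configurations in $A$ of the points $y_i$, $i\in J$.

\subsection{Duality}
Let $\T(S)$ be $\Conf_n(S)\times\Conf_k(S)$ with isotropy of order $m_{ij}$ along the locus $y_i=p_j$, which is removed if $m_{ij}=\infty$. These loci cross normally, so $\T(S)$ is an orbifold.

\begin{lemma}\label{l:dual}
The projections of $\T(S)$ to $\Conf_k(S)$ and to $\Conf_n(S)$ are locally trivial, with fibres $\F(S;m)$ and $\F(S;m^{\mathrm t})$ respectively. If $S$ is aspherical and $k\le1$, then $\F(S;m)$ is aspherical.
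\end{lemma}
\begin{proof}
Trivialize by isotopies that are translations in local coordinates near the points being moved. If $k=1$, then $\F(S;m^{\mathrm t})$ is the aspherical $2$-orbifold $S$ with $n$ cone points. Hence $\T(S)$ is aspherical, and so is the fibre of $\T(S)\to S$. The case $k=0$ is classical.
\end{proof}

For the plane with one cone point this is essentially the fibration of \cite{brieskorn,nakamura}.

\subsection{Collars}
A \emph{piece} $(A,E)$ is a compact surface $A$ with weighted cone points, together with a subset $E\subset\partial A$ which is either a finite union of disjoint arcs or one circle. Fix a configuration of \emph{marked points} $y_i$ away from the cone points. A \emph{collar} is a closed collar neighbourhood $u\cong E\times[0,1]$ of $E$ which contains no cone point and has no marked point on its frontier.

Let $P^\circ$ be the set of isotopy classes of collars, ordered by inclusion. The fundamental group of the configuration space with all weights $\infty$ acts on $P^\circ$. It surjects onto $\pi_1\F(A)$, with kernel $N$ say. We set
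$$P=P(A,E)=P^\circ/N,$$
with the induced order, and call the elements of $P$ collars too. Fix a collar neighbourhood $u_0$ of $E$. By isotopy extension, the elements of $P$ are the components of the preimages of the sets
\begin{equation}\label{e:prod}
\F_J(u_0)\times\F_{J^c}(A\setminus u_0)\subset\F(A)
\end{equation}
in the universal cover of the component of $\F(A)$ containing the marked configuration.

Two elements of a poset are \emph{compatible} if they have a common upper bound. A poset of finite height with a least element $0$ is \emph{flag} if every finite family of pairwise compatible elements has a join. It is enough that compatible pairs have joins and that pairwise compatible triples have upper bounds.

\begin{df}
A piece is \emph{good} if, for all $n$, all weights and all components:
\begin{itemize}
\item[(G1)] $\F(A)$ is aspherical;
\item[(G2)] $\F(u_0)\to\F(A)$ is injective on $\pi_1$;
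\item[(G3)] $P(A,E)$ is flag.
\end{itemize}
\end{df}

A disjoint union of good pieces is good.

\begin{lemma}\label{l:intervals}
Assume {\rm(G2)} and let $v$ be a collar.
\begin{itemize}
\item[(a)] The inclusion \eqref{e:prod} is injective on $\pi_1$, and likewise for several nested collars.
\item[(b)] The interval $[0,v]$ of $P^\circ$ maps isomorphically onto the interval $[0,v]$ of $P$.
\item[(c)] Forgetting the points of $v$ identifies $P_{\geq v}$ with the poset of collars for the remaining points.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), each factor is detected by forgetting the points of the other factors. For (c), the collars of $A\setminus v$ map onto $P_{\ge v}$, and forgetting is a left inverse.

For (b) it suffices to prove injectivity. Let $u,u'\subset v$ have the same image, and let $J$ be their set of points. Then $u'=gu$ for a braid $g$ supported in $v$, whose image lies in the stabilizer $\pi_1\F_J(u)\times\pi_1\F_{J^c}(A\setminus u)$. Forgetting $J$ shows that the second component comes from $v\setminus u$. By (G2), $g$ is a product of braids supported in $u$ and in $v\setminus u$. So $u'=u$.
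\end{proof}

For the disc and the punctured disc, the next lemma goes back to Crisp--McCammond, Bessis and Haettel (see \cite{bessis,h1}).

\begin{lemma}\label{l:plain}
Let $A$ be connected and without cone points, and not a disc if $E$ is a circle. Then $(A,E)$ is good.
\end{lemma}
\begin{proof}
(G1) and (G2) follow from the Fadell--Neuwirth fibrations. For (G3), give $A$ a hyperbolic metric with geodesic boundary, cusps at the marked points and ideal vertices at the ends of the arcs of $E$. Represent collars with geodesic frontier, so that the order is inclusion.

Let $u_1,\dots,u_r$ be pairwise compatible. We may assume that none contains all the marked points, since such a collar would be the join. For a component $E'$ of $E$, let $U$ be the union of the components of the $u_i$ along $E'$. By pairwise compatibility, the sets $U$ for different components of $E$ are disjoint.

Cut a loop in $U$ into paths, each lying in one $u_i$. Where it passes from $u_i$ to $u_j$, join it to $E'$ once in $u_i$ and once in $u_j$. Since $u_i\cup u_j$ lies in a collar, the resulting path is homotopic into $E'$ relative to its ends. Hence the whole loop is homotopic into $E'$ in the unmarked surface $A$.

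Adding to each $U$ the discs that it encloses therefore gives a collar. Every upper bound of the $u_i$ contains these discs, so this collar is the join.
\end{proof}

\subsection{A local-to-global principle}
For a subset $W$ of a poset, let $\up W$ and $\dn W$ be its upward and downward closures. A \emph{ball} is any of the sets $\dn c,\ \up\dn c,\ \dn\up\dn c,\dots$ or $\up c,\ \dn\up c,\dots$, where $c$ is an element.

The following is a version of Haettel's criterion \cite{h1,h2} that does not presuppose developability. The maps $\Phi$ are close to the normal forms used in \cite{hh}, and the proof iterates the factorization of \cite{sw}.

\begin{prop}\label{p:ltg}
Let $\cC$ be a connected small category with a bounded integer rank which strictly increases along non-invertible morphisms. Suppose that all the comma categories $x/\cC$ and $(\cC/x)^{\rm op}$ are equivalent to flag posets. Then the universal cover of $\cC$ is equivalent to a contractible poset $X$. Moreover:
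\begin{itemize}
\item[(a)] if a ball $W$ is downward closed and $x\in\up W$, there is a greatest element $\Phi_Wx$ of $W$ below $x$, and dually;
\item[(b)] finitely many pairwise intersecting balls have a common element.
\end{itemize}
\end{prop}
\begin{proof}
By hypothesis all morphisms of $\cC$ are monic and epic. Call a functor $\pi:V\to\cC$ \emph{lower} if, for every object $v$:
\begin{itemize}
\item[(i)] each morphism with target $\pi v$ has exactly one lift with target $v$;
\item[(ii)] each morphism with source $\pi v$ has at most one lift with source $v$, and those that lift are closed under the joins that exist in $\pi v/\cC$.
\end{itemize}
\emph{Upper} functors are defined dually. For any object $c$, the functor $V_0=\cC/c\to\cC$ is lower.

Let $\pi$ be lower and let $y$ be an object of $\cC$. The pairs $(v,f:\pi v\to y)$ form a preordered set $\pi/y$. Suppose $(v,f)$ lies below two elements, through morphisms $g_1,g_2$ of $V$. Then $\pi g_1,\pi g_2\le f$, so their join exists and lifts by (ii). By uniqueness of lifts, it gives a common upper bound of the two elements in $\pi/y$. As the rank is bounded, Newman's diamond lemma shows that every component of $\pi/y$ has a greatest element.

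Let $V'$ be the category of pairs $(y,K)$, where $K$ is a component of $\pi/y$. A morphism $(y,K)\to(y',K')$ is a morphism $y\to y'$ carrying $K$ into $K'$. Then $V$ is a full subcategory of $V'$, and taking greatest elements is right adjoint to the inclusion. So the inclusion is a homotopy equivalence. Since morphisms are epic, $V'$ is a preordered set if $V$ is.

We check that $V'\to\cC$ is upper. Unique lifting with given source is clear. Let $(v,\xi)$ be greatest in $K$ and let $g:y_1\to y$. By (i), the elements of $\pi/y_1$ carried into $K$ correspond to the common lower bounds of $g$ and $\xi$ in $\cC/y$. If there are any, there is a greatest one. Thus $g$ has at most one lift with target $(y,K)$, and it has one exactly when $g$ and $\xi$ have a common lower bound. By flagness this condition is preserved by meets.

Applying this construction and its dual alternately gives $V_0\subset V_1\subset\cdots$. The union is a contractible preordered set covering $\cC$. The $V_r$ are the balls $\dn c,\up\dn c,\dots$, and the adjoints give (a).

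For (b) we first show that $\Phi_V$ preserves every ball $W$ that meets the ball $V$. We use induction on the number of arrows defining $V$. Say $V$ is downward closed. We may assume that $W$ is upward closed, the other case being trivial. Let $y\in W\cap\up V$, $x=\Phi_Vy$ and $x'=\Phi_Wx$. Then $x\le x'\le y$, so it suffices to show that $x'\in V$.

If $V=\dn c$, then $c\in W$ and $x'\le c$. Otherwise $V=\dn U$ for a smaller, upward closed ball $U$, which meets $W$. By the dual statement for $U$ and $\dn W$, the element $v=\Phi_Ux$ lies in $\dn W$. So $x'\le\Phi_Wv\in U$, as required.

Now suppose that $W_1,\dots,W_r$ have a common element and that each meets $V$. The maps $\Phi$ of the successive enlargements of $V$ bring this element into $V$ without leaving any $W_i$. Induction on $r$ gives (b).
\end{proof}

The maps $\Phi_W$ preserve the order. Since $X$ has finite height, (a) and (b) also hold for increasing unions of balls.

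\subsection{Gluing}
\begin{prop}\label{p:glue}
Let $S=A\cup(E\times[0,1])\cup B$ be connected, where $(A,E)$ and $(B,E)$ are good. Then $\F(S)$ is aspherical.
\end{prop}
\begin{proof}
Let $h:S\to[0,1]$ be $0$ on $A$, $1$ on $B$ and the projection in between. For $I\subset\{1,\dots,n\}$, let $U_I$ be the set of configurations for which some $\tau\in(0,1)$ satisfies $h(y_j)<\tau<h(y_i)$ for all $i\in I$ and $j\notin I$. These open sets cover $\F(S)$, and they meet only along chains $I_0\subset\dots\subset I_r$. Reparametrizing $[0,1]$ gives
$$U_{I_0}\cap\dots\cap U_{I_r}\simeq\F_{I_0}(B)\times\prod_{s=1}^r\F_{I_s\setminus I_{s-1}}(E\times[0,1])\times\F_{I_r^c}(A).$$
This orbifold is aspherical. By Lemma \ref{l:intervals}(a), its inclusion in each $U_{I_s}$ is injective on $\pi_1$.

Define a category $\cC$ with one object for each component of each $U_I$, namely a universal cover $x$ of that component. Its rank is $|I|$. For $I_0\subset I_1$, a morphism $x_0\to x_1$ is a component of the fibre product $x_0\times_{\F(S)}x_1$.

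A morphism into $x_1$ and a morphism out of $x_1$ determine two open subsets of $x_1$. One is a condition on the factor $\F_{I_1}(B)$ and the other on the factor $\F_{I_1^c}(A)$, so their intersection is non-empty and connected. This defines composition. The same argument identifies the $r$-simplices of the nerve of $\cC$ with the components of the fibre products of $x_0,\dots,x_r$. These components are contractible, and the simplicial space formed by the fibre products realizes $\F(S)$, as for an open cover \cite{segal}. Hence $B\cC\simeq\F(S)$.

Up to isomorphism, the morphisms out of $x$ are the collars in $A$ for the points of $I^c$. A morphism from $u$ to $v$ in $x/\cC$ is a subcollar of $v$ with image $u$, and by Lemma \ref{l:intervals}(b) there is at most one. So $x/\cC$ is equivalent to $P(A,E)$. Likewise $(\cC/x)^{\rm op}$ is equivalent to $P(B,E)$, and Proposition \ref{p:ltg} applies.
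\end{proof}

We call $X$ the \emph{poset of the decomposition}. Going up in $X$ moves the points of a collar from $A$ to $B$, and going down moves those of a collar from $B$ to $A$. Forgetting points induces order-preserving maps between these posets.

\section{The $K(\pi,1)$ problem for surfaces with boundary}\label{sec:open}

A \emph{leaf} is a piece $(B,E)$ in which $B$ is a disc with one cone point $p$ and $E$ is one arc.

\begin{proof}[Proof of Theorem \ref{thm:weights}(a)]
Cut off from $S$ disjoint leaves, one for each cone point. The rest of $S$ is good by Lemma \ref{l:plain}, and the leaves are good by Lemma \ref{l:leaf} below. Apply Proposition \ref{p:glue}.
\end{proof}

\begin{lemma}\label{l:leaf}
A leaf is good.
\end{lemma}

To prove this we describe collars dually. Divide $\partial B$ into consecutive sides $E,R_1,R_2,R_3$. We allow collars of any proper interval made of sides, and compare them by inclusion.

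Erase $p$ and make each $y_i$ a cone point whose order is its weight $m_i$. Choose a hyperbolic orbifold metric in which the sides are geodesics meeting at ideal vertices. The orbifold group $\Pi$ is a free product of cyclic groups, and the universal cover $\widetilde B$ is convex in the hyperbolic plane. All cone angles are at most $\pi$. So a simple arc between distinct ideal vertices is isotopic, relative to the $y_i$, to a unique simple geodesic avoiding them, and disjoint arcs give geodesics that do not cross.

Fix a lift $\tilde p$ of $p$. Given a collar $u$, straighten its frontier, dragging $p$ and $\tilde p$ along. Let $C(u)$ be the closed region on the side of $p$, and let $K(u)$ be the component of its preimage containing $\tilde p$. The set $K(u)$ is convex.

If all weights are infinite, the Birman exact sequence shows that $u\mapsto K(u)$ is an order-reversing bijection onto the set of all such components. In general, by Lemma \ref{l:dual}, $N$ is the kernel of the map from the point-pushing group $\pi_1(B\setminus\{y_i\},p)$ onto $\Pi$. So the same description holds for collars modulo $N$. Let $\Omega\subset\widetilde B$ be the complement of the preimages of the $y_i$. Choosing a representative of $u$ in $P^\circ$ amounts to choosing a component of the preimage of $K(u)\cap\Omega$ in the universal cover of $\Omega$.

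\begin{lemma}\label{l:lift}
Let $u_1,u_2,u_3$ and $v_{ij}\ge u_i,u_j$, for $1\le i<j\le3$, be collars modulo $N$. Suppose that either
\begin{itemize}
\item[(i)] all six are collars of $E$; or
\item[(ii)] $u_1,u_2,v_{12}$ are collars of $E$, while $u_3$, $v_{13}$ and $v_{23}$ are collars of $R_2$, $E\cup R_1\cup R_2$ and $R_2\cup R_3\cup E$ respectively.
\end{itemize}
Then they are represented by isotopy classes satisfying the same six inequalities.
\end{lemma}
\begin{proof}
Put $K_i=K(u_i)$ and $C_i=C(u_i)$. It suffices to find points $x_{ij}\in K_i\cap K_j\cap\Omega$, joined by paths in the sets $K_i\cap\Omega$ which together form a loop null-homotopic in $\Omega$. Indeed, lifting this loop selects representatives of the $u_i$. The set $K_i\cap K_j\cap\Omega$ is connected, so its lift then contains a lift of $K(v_{ij})\cap\Omega$.

If $K_1\cap K_2\cap K_3\neq\emptyset$, a constant loop will do. Otherwise take a geodesic triangle with vertices in the three pairwise intersections. By the Knaster--Kuratowski--Mazurkiewicz lemma, it contains a point outside all the $K_i$. This point is separated from $K_i$ by a lift $L_i\subset K_i$ of the frontier $\gamma_i$ of $C_i$. The lines $L_i$ bound a compact triangle $\Delta$, with corners $x_{ij}\in K_i\cap K_j$. We show that $\Delta\subset\Omega$ by computing a turning number.

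Identify $B$ with a round disc, and choose a continuous argument for the inner normal along the interval $C_i\cap\partial B$. Join this interval to $x\in\gamma_i$ by a simple arc in the disc $C_i$, normal at both ends. Continue the argument along the tangent of the arc, and call the final value $\theta_i(x)$. Simple arcs in a disc with the same ends are isotopic. Hence $\theta_i$ is a well-defined continuous argument for the outer normal of $C_i$ along $\gamma_i$.

The convex set $K_i\cap K_j$ contains $K(v_{ij})$. So the image of $x_{ij}$ can be reached by one simple arc in $C_i\cap C_j$ from a point $b_{ij}\in\partial B$. In case (i) we take the three $b_{ij}$ equal. In case (ii) we take $b_{13}\in R_3$, $b_{12}\in R_2$ and $b_{23}\in R_1$. This arc arrives pointing out of both $C_i$ and $C_j$. Therefore, if the arguments chosen for $i$ and $j$ agree at $b_{ij}$, then $|\theta_i-\theta_j|<\pi$ at the corner.

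It follows that the normal turns along the image of $\partial\Delta$ exactly as much as it does along the closed path $b_{13}b_{12}b_{23}b_{13}$ in $\partial B$ whose three parts lie in $C_1,C_2,C_3$. This amount is $0$ in case (i) and $\pm2\pi$ in case (ii).

On the other hand $\Delta\to B$ is a branched immersion. So the turning equals $\pm2\pi\big(1+\sum(e-1)\big)$, where $e$ runs over the local degrees of the branch points in $\Delta$. Hence there are no branch points, and $\partial\Delta$ is the required loop.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:leaf}]
(G1) is Lemma \ref{l:dual}, and (G2) follows by erasing the cone point.

Let $u,v\le w$, and choose representatives with the same inclusions. Since $K(u)\cap K(v)\cap\Omega$ is connected, every other upper bound has a representative above the same representatives of $u$ and $v$. The poset $P^\circ$ is flag, by Lemma \ref{l:plain} applied to the punctured disc. So the join in $P^\circ$ descends to a join in $P$. By Lemma \ref{l:lift}(i), pairwise compatible triples lift to $P^\circ$, and so they have upper bounds.
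\end{proof}

\noindent{\bf Remark.} When all weights are $2$, the non-zero collars of a leaf are the vertices of the subdivided spherical Deligne complex of type $D_n$. In that case (G3) was conjectured by Haettel and was known for $n=3,4$; see \cite[Conjecture 2.17 and Theorem 2.18]{gh}.

\section{The $K(\pi,1)$ problem for closed surfaces}\label{sec:closed}

All the remaining statements come from the following one.

\begin{prop}\label{p:disc}
If $D$ is a disc with $k\ge2$ cone points, then $(D,\partial D)$ is good.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:weights}(b)--(d)]
In case (b), Lemma \ref{l:dual} covers $k\le1$. If $k\ge2$, cut off a disc containing all the cone points, and apply Lemma \ref{l:plain} and Propositions \ref{p:disc} and \ref{p:glue}. In case (c), cut $S$ into two discs with at least two cone points each.

In case (d), $\mathrm{PGL}_2(\C)$ acts simply transitively on $\Conf_3(S)$, so $\F(S;m)=\T(S)/\mathrm{PGL}_2(\C)$. This orbifold fibres over the aspherical space $\Conf_n(S)/\mathrm{PGL}_2(\C)$. The fibre $\F(S;m^{\mathrm t})$ has $n\ge4$ cone points, so it is aspherical by (c).
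\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:elliptic}]
The space $\Y_n(\Sigma,\Gamma)$ is an orbifold covering of $\F(\Sigma/\Gamma)$. If $\Sigma/\Gamma$ is not compact, exhaust it by compact subsurfaces and use (a). Suppose it is compact. As $\Sigma$ is aspherical, $k\ge3$ if the quotient is a sphere and $k\ge2$ if it is a projective plane. So one of (b)--(d) applies, the case $n=1$ being trivial.

For Theorem \ref{thm:elliptic} take $\Sigma=\mathcal E\setminus Z$ and $\Gamma=\{\pm1\}$. The quotient is either non-compact or a sphere with four cone points. For $Z=\{0\}$ and $Z=\emptyset$, our space has the same preimage in $\C^n$ as the complement in $\mathcal E\otimes Q^\vee$ of type $B_n$ and $D_n$ respectively.
\end{proof}

We now prove Proposition \ref{p:disc}. Property (G1) is Theorem \ref{thm:weights}(a). Decompose $D$ into a central disc $A$ without cone points, a union $B$ of $k$ leaves, and $k$ rectangles $E\times[0,1]$. Let $X$ be the poset of this decomposition and let $P=P(D,\partial D)$. After checking (G2), we shall recognize the elements of $P$ as directions at infinity in $X$, and deduce (G3) from Proposition \ref{p:ltg}(b).

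\subsection{Injectivity}
Regard the hole of the annulus $u_0$ as one more moving point $q$, around which $p_1,\dots,p_k$ form a small cluster moving by translations. Then $\F(u_0)\to\F(D)\to\T(D)$ becomes a map $\Conf_{n+1}(D)\to\T(D)$ of bundles over the aspherical space $\Conf_n(D)$. So for (G2) it suffices to show that the map of fibres
$$\pi_1(D\setminus\{y_1,\dots,y_n\})\to\pi_1\F(D;m^{\mathrm t})$$
is injective.

Let $X^*$ be the poset for $\F(D;m^{\mathrm t})$, with $n$ leaves and $k$ moving points. A reduced word $g$ with $s\ge1$ syllables gives a sequence $z_0<z_1>\dots>z_{2s}=gz_0$ of alternately minimal and maximal elements of $X^*$. For each syllable, the cluster enters a leaf, goes $a\neq0$ times around its cone point, and leaves.

At each intermediate $z_r$, the collars $z_{r-1}$ and $z_{r+1}$ have meet $0$. In the central disc this holds because their points lie along different arcs. In a leaf we use the description in Section \ref{sec:open}. A non-zero common subcollar $u$ would give $\delta^a\in\pi_1C(u)$, where $\delta\in\Pi$ is the boundary loop. But $\Pi$ is a free product of $k\geq 2$ non-trivial cyclic groups, and $\delta$ is the product of the boundary loops of the complementary free factors $\pi_1C(u)$ and $\pi_1u$. So $\delta^a\notin\pi_1C(u)$.

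Let $W_0=\{z_0\}$, $W_1=\up W_0$, $W_2=\dn W_1$, and so on. We claim that $\Phi_{W_{r-1}}z_r=z_{r-1}$ for all $r\geq1$. This is clear for $r=1$. Suppose it holds for $r$, say odd. Then $\Phi_{W_r}z_{r+1}$ lies between $z_{r+1}$ and $z_r$. It also lies above an element of $W_{r-1}$, which must be the minimal element $z_{r-1}$. By the previous paragraph it equals $z_r$, proving the claim. Hence $z_{2s}\notin W_{2s-1}$, so $gz_0\ne z_0$ and (G2) holds.

\subsection{Rays and threads}
A \emph{zigzag} is a sequence $(z_r)$, indexed by an interval of integers, with $z_r\le z_{r+1}$ for even $r$ and $z_r\ge z_{r+1}$ for odd $r$. A \emph{ray} is a zigzag defined for all large $r$; we discard initial segments freely. Distances are taken in the comparability graph.

The \emph{step $r$}, from $z_r$ to $z_{r+1}$, is represented by a configuration of its moving points in the $k$ rectangles. The \emph{piece at $z_r$} is $A$ for even $r$ and $B$ for odd $r$. Both neighbours of $z_r$ are collars of $E$ in this piece.

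The decomposition of $D$ restricts to one of the annulus $u_0$ into $2k$ sectors, lying alternately in $A$ and $B$. It also restricts to a decomposition of $D\setminus u_0$ of the same shape as that of $D$. Let $\Lambda_J$ and $X_{J^c}$ be their posets, for the points in $J$ and in $J^c$. By \eqref{e:prod}, a collar $u\in P$ with set of points $J$ gives an order-preserving map
$$\iota_u:\Lambda_J\times X_{J^c}\to X,$$
unique up to deck transformations of the source.

A \emph{rotation} is a zigzag in $\Lambda_J$ in which, at every step, all the points advance counterclockwise by one sector. On any rotation, $2k$ steps have the effect of the same deck transformation, the full turn of the annulus. So any two rotations stay at bounded distance. A ray $z$ \emph{carries} $u$ if
\begin{equation}\label{e:carry}
z_r=\iota_u(\lambda_r,\bar z_r)\quad\text{for a rotation $\lambda$ and a ray $\bar z$.}
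\end{equation}
In that case, for $j\in J$, the image of $z$ in the tree $X_{\{j\}}$ never backtracks, because $k\ge2$ and all weights are at least $2$.

We need a local form of \eqref{e:carry}. Each rectangle has two sides on $\partial D$, and a given step runs counterclockwise along exactly one of them. A \emph{band} of the step is a collar of these sides in the rectangles. Sliding a band into the piece at either end of the step gives a collar of the \emph{free boundary}, $A\cap\partial D$ or $B\cap\partial D$. By Lemma \ref{l:intervals}(b), this identifies the bands with a lower interval in the flag poset of such collars.

A \emph{thread} is a sequence of bands, one for each step, such that consecutive bands give the same collar at their common vertex. A band is a way of lifting one step to $\Lambda_J\times X_{J^c}$, with all the points of $J$ advancing. The matching condition says that consecutive lifts fit together. So threads are the same as expressions \eqref{e:carry}, and larger threads give larger collars $u$.

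Two threads have a join, so every ray has a greatest thread. A subband of one band of a thread propagates to a thread. By Lemma \ref{l:intervals}(c), the threads above the one given by \eqref{e:carry} correspond to the threads of $\bar z$.

For each $u\in P$ fix a rotation $(\lambda_r)_{r\in\Z}$ and an element $\bar x\in X_{J^c}$, and set $\ell_r=\ell_r(u)=\iota_u(\lambda_r,\bar x)$. Define
\begin{align*}
H^+_r(u)&=\{x_r\mid (x_r,\dots,x_s)\text{ is a zigzag with $x_s=\ell_s$, for some } s>r\},\\
H^-_r(u)&=\{x_r\mid (x_s,\dots,x_r)\text{ is a zigzag with $x_s=\ell_s$, for some } s<r\}.
\end{align*}
These sets are increasing unions of balls. For even $r$ we have $H_r^\pm=\dn H^\pm_{r\pm1}$, and for odd $r$ we have $H_r^\pm=\up H^\pm_{r\pm1}$. Since $X_{J^c}$ is connected,
\begin{equation}\label{e:horo}
\iota_u(\lambda_r,X_{J^c})\subset H_r^+(u).
\end{equation}

A ray $z$ \emph{follows} $u$ if $z_r\in H^+_{r-b}(u)$ for some constant $b$. This property is unchanged on passing to a ray at bounded distance. A ray carrying $w$ follows every $u\le w$. Indeed, after changing the rotation we may assume that it carries $u$ as well, and after changing the rotation for $u$ we may apply \eqref{e:horo}.

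\begin{lemma}\label{l:exact}
If $z_r\in H^+_r(u)\cap H^-_r(u)$ for all large $r$, then $z$ carries $u$.
\end{lemma}
\begin{proof}
Extend $z$ backwards so that it starts on $\ell$. We still have $z_r\in H_r^+$ for all $r$. Suppose inductively that $z_r=\iota_u(\lambda_r,\bar z_r)$, with $r$ even say, and put $x=\iota_u(\lambda_{r+1},\bar z_r)$.

By \eqref{e:horo}, the least element $x'$ of $H^+_{r+1}$ above $z_r$ satisfies $x'\le x$. Projecting to the trees $X_{\{j\}}$ shows that every point of $u$ moves between $z_r$ and $x'$. Hence $x'=x$, and so $z_{r+1}\geq x$. At $x$ no point of $u$ lies in $A$, so every element above $x$ has the form $\iota_u(\lambda_{r+1},\bar z_{r+1})$ with $\bar z_{r+1}\ge\bar z_r$.
\end{proof}

\subsection{Cuts}
A \emph{cut} of a ray $z$ is a sequence of elements $c_r$ between $z_r$ and $z_{r+1}$, such that $c_r$ and $c_{r+1}$ are compatible as collars at $z_{r+1}$. Let $z'_r$ be the join of these two collars. Then $z'$ is a ray at bounded distance from $z$, which we call the \emph{derived ray}.

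The element $c_r$ divides each rectangle of step $r$ by a transverse arc. The \emph{front} part holds the points moving between $z_r$ and $c_r$, and the \emph{rear} part holds the others. As collars at $z_{r+1}$, the elements $c_r$ and $c_{r+1}$ are the rear part of step $r$ and the front part of step $r+1$.

A cut \emph{splits} a thread if two conditions hold. First, each band is the juxtaposition of a band of the front part and a band of the rear part. Second, the front bands (equivalently, the rear bands) themselves form a thread.

\begin{lemma}\label{l:split}
Suppose that a cut splits the thread given by \eqref{e:carry}. Then the derived ray carries $u$. Moreover, forgetting the points of $u$ identifies the cuts which split this thread in the same way with the cuts of $\bar z$.
\end{lemma}
\begin{proof}
Such cuts have the form $c_r=\iota_u(\mu_r,\bar c_r)$, where $\mu_r$ is obtained from $\lambda_r$ by advancing the front points. Advancing them by a second sector gives a rotation $\lambda'$, and $\lambda'_r$ is a common bound of $\mu_r$ and $\mu_{r+1}$. So $c$ is a cut if $\bar c$ is one, and the converse follows by forgetting.

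As a collar at $z_{r+1}$, the element $\iota_u(\lambda'_r,\bar z'_r)$ is an upper bound of $c_r$ and $c_{r+1}$. Every upper bound contains all the points of $u$ and, by forgetting, all the points of the collar $\bar z'_r$. Hence $z'_r=\iota_u(\lambda'_r,\bar z'_r)$.
\end{proof}

Let $t$ be a thread with a single point. In each step, view it as an arc joining the side of a rectangle to a marked point. Shrink that side to an ideal vertex, and take $t$ and the arc of the cut to be geodesics. Then $t$ \emph{starts} either in the rear part or in the front part. If it starts in the front part, it still does so when that part is enlarged.

If $t$ crosses the arc of the cut in step $r$, let $\varphi_r$ be the bigon bounded by this arc and the segment of $t$ up to its first crossing. Otherwise let $\varphi_r=t$. In both cases $\varphi_r$ is a non-zero band of the part in which $t$ starts.

\begin{lemma}\label{l:finger}
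Write $v^-,v^+,a,f$ for $z_r,z_{r+2},c_r,c_{r+1}$, regarded as collars at $z_{r+1}$. Compare bands as collars of the free boundary there.
\begin{itemize}
\item[(a)] Suppose that $a$ is maximal among the subcollars of $v^-$ compatible with $f$, and that $t$ starts in the rear in step $r$. Then $t$ starts in the rear in step $r+1$, and $\varphi_r\le\varphi_{r+1}$.
\item[(b)] Suppose that $f$ is maximal among the subcollars of $v^+$ compatible with $a$, and that $t$ starts in the front in step $r+1$. Then $\varphi_{r+1}\le\varphi_r$.
\end{itemize}
\end{lemma}
\begin{proof}
Reversing time and orientation exchanges the two statements, so we prove (a).

We first pass to a picture without cone points. If the piece is $A$, then $t$ starts on a free arc and lies in the components of $v^-$ and $v^+$ along the two adjacent arcs of $E$. If the piece is $B$, consider the leaf containing $t$. Apply Lemma \ref{l:lift}(ii) to $a,f,t$, with upper bounds $a\vee f$, $v^-$, $v^+$, the last two extended along the boundary. Then take the double cover branched at the cone point. Now $E$ has two lifts. A lift of $t$ lies in a lift of $v^-$ along one of them, and in a lift of $v^+$ along the other.

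In both pictures, two collars of $E$ are compatible exactly when their components along different arcs can be made disjoint. In $A$ one fills in the discs enclosed by the union. In the leaf one does the same, noting that a simple loop around the cone point in the union would lift to a path joining the two sides.

Shrink the free arcs to ideal vertices and make all frontiers geodesic. From now on $a$ and $f$ denote the components along the two arcs adjacent to the start of $t$. They have disjoint interiors, so $t$ starts outside $f$. If $t\subset a$, then $\varphi_r=t=\varphi_{r+1}$.

Otherwise let $t_1$ be the first segment of $t$ outside $a$. Suppose that $t_1$ misses $f$. It also misses the other components of $v^+$, since $t$ lies in the component containing $f$. Add $t_1$ to $a$, together with the bigon it cuts off if it returns to $a$. This gives a subcollar of $v^-$ with more marked points which is still compatible with $c_{r+1}$, contrary to maximality.

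So $t_1$ runs from $a$ to $f$. Then $\varphi_{r+1}$ is the union of $\varphi_r$ and the triangle bounded by $t_1$ and the frontiers of $a$ and $f$. This inclusion takes place inside a lift of $v^+$, so it descends to the piece.
\end{proof}

\begin{prop}\label{p:transfer}
If a ray $z$ carries $u$ and follows $v$, then some ray at bounded distance from $z$ carries a common upper bound of $u$ and $v$.
\end{prop}
\begin{proof}
Write $H^\pm=H^\pm(v)$. Every ray satisfies $z_r\in H^-_{r+b}$ for some $b$. So, after an even shift in the indexing of $\ell(v)$, there is $d\ge0$ with
$$z_r\in H^+_{r-2d}\cap H^-_r.$$
We use induction on $d$. If $d=0$, then $z$ carries $v$ by Lemma \ref{l:exact}, and its greatest thread gives the upper bound.

Let $d\ge1$. Call a cut \emph{admissible} if $c_r\in H^+_{r+1-2d}\cap H^-_r$ for all $r$. Its derived ray then satisfies $z'_r\in H^+_{r+2-2d}\cap H^-_r$. By Lemma \ref{l:split}, it suffices to find an admissible cut which splits the greatest thread of $z$.

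\emph{Admissible cuts exist.} Let $c_r$ be the image of $z_r$ under the map $\Phi$ of $H^+_{r+1-2d}$, and suppose for definiteness that $r$ is even. Then $z_r\le c_r\le z_{r+1}$. The sets $\up z_r$, $H^+_{r+1-2d}$ and $H_r^-$ meet pairwise, in $z_{r+1}$, $z_r$ and $\ell_r$. So they have a common element. It lies above $c_r$, whence $c_r\in H^-_r$. Also $c_r$ lies above some $e\in H^+_{r+2-2d}$. Since $e\le z_{r+1}$, we have $e\le c_{r+1}$. Thus $c$ is an admissible cut.

\emph{Tightening preserves admissibility.} Suppose we move one $c_r$ towards $z_r$, keeping it compatible with $c_{r+1}$. Its front part shrinks, so it stays compatible with $c_{r-1}$. It stays in $H^-_r$, because it lies between two elements of that set. It stays in $H^+_{r+1-2d}$, because it is compatible with $c_{r+1}\in H^+_{r+2-2d}$. Symmetrically, we may move one $c_{r+1}$ towards $z_{r+2}$, keeping it compatible with $c_r$.

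\emph{The greatest thread can be split.} Among the threads split by some admissible cut, choose a thread $s$ with the most points. Suppose it is not the greatest thread. Forget its points, and choose a thread $t$ with one point on the resulting ray $\bar z$.

Order by their front parts the admissible cuts that split $s$ in the given way. Each $c_r$ ranges over a poset of finite height. So Zorn's lemma gives a minimal cut $c^{\min}$ and a maximal cut $c^{\max}\ge c^{\min}$. By the previous step and Lemma \ref{l:split}, the induced cuts of $\bar z$ satisfy the maximality hypotheses of Lemma \ref{l:finger}(a) and (b) respectively, at every vertex.

Suppose that, for $c^{\min}$, the thread $t$ starts in the rear in some step. Then it does so in all later steps, and the bands $\varphi_r$ increase. Otherwise $t$ always starts in the front for $c^{\min}$, hence also for $c^{\max}$, and the bands $\varphi_r$ of $c^{\max}$ decrease.

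In either case the number of points of $\varphi_r$ stabilizes. So these bands eventually form a non-zero thread of $\bar z$, lying always in the rear parts or always in the front parts. The corresponding thread of $z$ is larger than $s$ and is split by $c^{\min}$ or by $c^{\max}$. This is a contradiction.
\end{proof}

\subsection{The flag condition}
\begin{proof}[End of the proof of Proposition \ref{p:disc}]
Let $u_1,\dots,u_q\in P$ be pairwise compatible. If $v\ge u_i,u_j$, the ray $\ell(v)$ follows both, so $H^+_r(u_i)$ meets $H^+_r(u_j)$ for every $r$. By Proposition \ref{p:ltg}(b), the set $H_r=\bigcap_iH_r^+(u_i)$ is non-empty.

By the same proposition, if $r$ is even and $x\in H_r$, then $\up x$ meets $H_{r+1}$. The intersection has a least element $\Phi x$, namely the join of the least elements for the separate $u_i$. The dual statement holds for odd $r$. The resulting maps $\Phi:H_r\to H_{r+1}$ are order-preserving retractions.

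For $x\in H_0$ consider the ray $(\Phi^rx)$. Any two such rays stay at bounded distance, because their origins are joined by a zigzag in some $H_{-b}$. They follow every $u_i$. Apply Proposition \ref{p:transfer} repeatedly, starting from the collar $0$. We obtain an upper bound $w$ of all the $u_i$ which is carried by a ray at bounded distance from $(\Phi^rx)$. In particular all the rays $(\Phi^rx)$ follow $w$.

It remains to show that $w\le v$ for every upper bound $v$ of the $u_i$. The ray $\ell=\ell(v)$ follows each $u_i$, so after reindexing $\ell_r\in H_r$ for $r\ge0$. For even $r$ we have $\Phi\ell_r\le\ell_{r+1}$, and therefore
$$\Phi^{2j+2}\ell_r\le\Phi^{2j+1}\ell_r\le\Phi^{2j}\ell_{r+1}\qquad(j\geq0).$$
For odd $r$ the inequalities are reversed. Thus $\Phi^{2r}\ell_0,\Phi^{2r-2}\ell_1,\dots,\ell_r$ is a zigzag with $r$ steps. Its first term lies in $H^+_{2r-b}(w)$ for a constant $b$, so $\ell_r\in H^+_{r-b-1}(w)$. Hence $\ell$ follows $w$.

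By Proposition \ref{p:transfer}, a ray at bounded distance from $\ell$ carries some $v'\ge v,w$. For each point $y_j$ of $v'$, the image of $\ell$ in $X_{\{j\}}$ is then unbounded. But this image is constant for the points outside $v$. So $v'$ and $v$ have the same points, whence $v'=v$ and $w\le v$. This proves (G3).
\end{proof}

\end{document}
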